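\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[a4paper,margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newcommand{\HH}{\mathbb H}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\SR}{\mathcal{SR}(\HH)}
\newcommand{\e}{\mathrm e}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}

\title{\Large\bf The Symbols of Bounded Slice Regular Composition Operators on Quaternionic Fock Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\begin{minipage}{14cm}\small
\noindent{\bf Abstract}\quad
We determine the symbols $\psi$ whose slice regular composition operator is bounded, or compact, from $F^p_\alpha(\HH)$ to $F^q_\alpha(\HH)$, for all $0<p,q\le\infty$. Such a symbol is conjugate at each real point to a fixed affine map $\xi A+B$ with $|A|\le1$. For $0<|A|<1$, one explicit growth condition on $|\psi|$ is necessary and sufficient, and the same quantity estimates the norm, the essential norm and all Schatten norms. For $|A|=1$, the symbol must itself be affine, with constant term orthogonal to the commutant of its slope, and we compute the essential norm on $F^2_\alpha(\HH)$ exactly. A construction shows that the growth condition cannot be simplified: the boundedness, compactness and Schatten behavior of every bounded diagonal operator occurs. Weighted composition operators and Volterra-type products are classified as well.
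\end{minipage}
\end{center}

\section{Introduction}

A basic aim in the study of composition operators $C_\varphi f=f\circ\varphi$ is to read the properties of the operator from its symbol. On the complex Fock space the answer is a short list. Carswell, MacCluer and Schuster \cite{CMS} proved that $C_\varphi$ is bounded exactly when $\varphi(z)=az+b$ with $|a|<1$, or $\varphi(z)=az$ with $|a|=1$. It is compact exactly in the first case.

For weighted composition operators, Ueki \cite{Ueki} gave a Berezin-type integral test. Le \cite{Le} replaced it by a pointwise condition on the weight and the symbol, and Tien and Khoi \cite{TK} treated different exponents. Volterra-type operators were studied in \cite{Con,Men}, and finite sums of weighted composition operators recently in \cite{CCKT,LLYZ}.

In the quaternionic setting, entire functions are replaced by the class $\SR$ of entire slice regular functions \cite{GSS}, and the pointwise product by the $\star$-product. The Fock spaces $F^p_\alpha(\HH)$ were introduced in \cite{ACSS}. Following Ren and Wang \cite{RW}, the composition operator with symbol $\psi\in\SR$ is
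\[
C_\psi^\bullet f=f\bullet\psi=\sum_{n\ge0}\psi^{\star n}a_n,\qquad f(\xi)=\sum_{n\ge0}\xi^na_n .
\]
We also consider $W_{(u,\psi)}f=u\star(f\bullet\psi)$, and the operator $V_{(g,\psi)}$ that sends $f$ to the primitive of $g'\star(f\bullet\psi)$ vanishing at $0$.

Symbols that preserve a complex slice were studied by Lian and Liang \cite{LL}. The closest work to ours is that of Lin, Lu and Zu \cite{LLZ}, who allow arbitrary symbols. Fix $\alpha>0$, and define $r\in(0,\infty]$ by
\[
\frac1r=\max\Big\{\frac1q-\frac1p,\,0\Big\}.
\]
For $0<p,q<\infty$, they prove that $C^\bullet_\psi:F^p_\alpha(\HH)\to F^q_\alpha(\HH)$ is bounded if and only if $w\mapsto\|C^\bullet_\psi k_w\|_q$ belongs to $L^r$ of a slice, where $k_w$ is the normalized kernel. They give a matching test for compactness. They also derive necessary conditions on the eigenvalues of a matrix attached to $\psi$, and show that these conditions are not sufficient. This leaves open which symbols pass the test. Our purpose is to list them.

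We call $(A,B)\in\HH^2$ an \emph{affine model} of $\psi$ if $\psi(x)$ is conjugate in $\HH$ to $xA+B$ for every real $x$, that is,
\[
\re\psi(x)=\re(xA+B),\qquad |\psi(x)|=|xA+B|,\qquad x\in\R .
\]
Let $B_0$ be the orthogonal projection of $B$ onto the commutant of $A$. Fix orthogonal imaginary units $I,J$, and write $\C_I=\R+\R I$. After conjugating $A$ and $B$ by the same quaternion, we may and always do assume that
\begin{equation}\label{normal}
A=a+cI,\qquad B_0=b+dI,\qquad B=B_0+hJ,\qquad h=0\ \text{ if } c=0,
\end{equation}
with $a,b,c,d,h\in\R$. Then $\re\psi(x)=ax+b$ and $|\im\psi(x)|^2=(cx+d)^2+h^2$. Hence $\psi$ determines these numbers up to the sign of $h$ and the common sign of $c$ and $d$. Neither sign affects the weight
\[
\omega(z)=\frac1{1+|cz|}\exp\Big\{\frac\alpha2\Big(\max\big(|Az+B_0|^2,\,|A\bar z+B_0|^2\big)-|z|^2\Big)\Big\},\qquad z\in\C_I .
\]

\begin{theorem}\label{T1}
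Let $\psi\in\SR$ and $0<p,q\le\infty$. Then $C^\bullet_\psi:F^p_\alpha(\HH)\to F^q_\alpha(\HH)$ is bounded if and only if $\psi$ has an affine model $(A,B)$ and one of the following holds:
\begin{enumerate}[(i)]
\item $A=0$ and $\psi\in F^q_\alpha(\HH)$;
\item $0<|A|<1$ and $|\psi|\,\omega\in L^r(\C_I)$;
\item $|A|=1$, $B_0=0$, $p\le q$, and $\psi$ is itself affine.
\end{enumerate}
In case \textup{(i)} the operator has finite rank. In case \textup{(ii)} it is compact if and only if $q<p$ or $|\psi(z)|\omega(z)\to0$ as $z\to\infty$ in $\C_I$. In case \textup{(iii)} it is not compact.
\end{theorem}

Thus the symbols in (iii) are $\pm\xi$ and the maps $\xi A+B$ with $A$ a nonreal unit quaternion and $B$ orthogonal to $1$ and $A$. The constant term need not vanish, in contrast with the complex case.

Write $\|\cdot\|_e$ for the essential norm and $S_t$ for the Schatten classes on $F^2_\alpha(\HH)$.

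\begin{theorem}\label{T2}
Let $\psi$ have the affine model $(A,B)$.
\begin{enumerate}[(i)]
\item Let $0<|A|<1$ and $0<t<\infty$. Then $C^\bullet_\psi\in S_t$ if and only if $|\psi|\omega\in L^t(\C_I)$. Moreover,
\[
\|C_\psi^\bullet\|\approx\|\psi\omega\|_{L^r(\C_I)},\qquad
\|C_\psi^\bullet\|_{S_t}\approx\|\psi\omega\|_{L^t(\C_I)},
\]
and $\|C^\bullet_\psi\|_e\approx\limsup_{z\to\infty}|\psi(z)|\omega(z)$ if $p\le q$ and $C^\bullet_\psi$ is bounded. The constants depend only on $\alpha,p,q,t,A,B$.
\item In case \textup{(iii)} of Theorem~\ref{T1}, with $A\notin\R$ and $p=q=2$,
\[
\|C_\psi^\bullet\|_e=\exp\Big(\frac{\alpha|B|^2}{2|\im A|}\Big).
\]
\end{enumerate}
\end{theorem}

We do not determine the operator norm exactly. If $A$ and $B$ are both real, the only symbol with this model is $\xi A+B$. For every other model with $0<|A|<1$, the growth condition is a real restriction at every exponent.

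\begin{theorem}\label{T3}
Let $0<|A|<1$, with $A,B$ not both real, and let $(\delta_n)_{n\ge1}$ be a bounded sequence of positive numbers. There is $\psi\in\SR$ with affine model $(A,B)$ such that, for all $0<p,q\le\infty$, the operator $C^\bullet_\psi:F^p_\alpha(\HH)\to F^q_\alpha(\HH)$ is bounded, respectively compact, if and only if $\operatorname{diag}(\delta_n):\ell^p\to\ell^q$ is. Also, $C^\bullet_\psi\in S_t$ if and only if $(\delta_n)\in\ell^t$.
\end{theorem}

The choice $\delta_n=1$ gives a bounded noncompact operator with $|A|<1$. The choice $\delta_n=1/\log(n+1)$ gives a compact operator that lies in no Schatten class. For $\theta>0$, the choice $\delta_n=(n\log^2(n+1))^{-\theta}$ gives an operator that is bounded exactly when $1/q-1/p\le\theta$. None of this happens on the complex Fock spaces.

The matrix realization and the two-branch formula that we use come from \cite{LLZ}. So does the averaging argument that produces the affine model, which goes back to \cite{Le}. Lagrange-type test functions and a reduction to diagonal operators on sparse sets are used for scalar sums in \cite{LLYZ}; the latter idea goes back to Luecking \cite{Lue}. The scalar results require entire symbols, whereas our eigenvalue branches are algebraic functions, so we give full proofs. The new ingredients are the following.
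\begin{enumerate}
\item A determinant inequality that treats all weights and symbols at once, without the case distinctions of \cite{LLZ}.
\item A Liouville argument, after multiplication by a matrix exponential, which forces $\psi$ to be affine when $|A|=1$.
\item An infinite sequence of conjugations that prescribes the growth of $\psi$ and keeps its model fixed.
\end{enumerate}

Section~\ref{S2} contains the preliminaries. Section~\ref{S3} proves the three theorems. Section~\ref{S4} classifies the operators $W_{(u,\psi)}$ and $V_{(g,\psi)}$.

We write $X\lesssim Y$ if $X\le CY$, and $X\approx Y$ if also $Y\lesssim X$. Unless stated otherwise, $C$ depends only on $\alpha$, the exponents and, when there is one, the affine model. Matrices carry the operator norm.

\section{Preliminaries}\label{S2}

\subsection{Slice regular functions and quaternionic Fock spaces}

The class $\SR$ consists of the power series $\sum\xi^na_n$, $a_n\in\HH$, that converge on all of $\HH$. The $\star$-product is the Cauchy product of such series, and $\exp_\star f=\sum f^{\star n}/n!$. We identify $\C_I$ with $\C$, and write $i=I$ and $z=x+iy$. For $0<p\le\infty$, the space $F^p_\alpha(\HH)$ consists of the $f\in\SR$ with
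\[
\|f\|_p=\big\|f(z)\e^{-\alpha|z|^2/2}\big\|_{L^p(\C)}<\infty .
\]
A change of slice gives an equivalent quasi-norm, and the same norm if $p=2$.

\subsection{Matrix realization}

On $\C$, every $f\in\SR$ splits as $F+GJ$ with $F,G$ entire. Put $F^\#(z)=\overline{F(\bar z)}$ and
\[
\Phi(f)=\begin{pmatrix}F&G\\-G^\#&F^\#\end{pmatrix}.
\]
The map $\Phi$ is a real-linear bijection onto the matrix functions of this form, and $\Phi(f\star g)=\Phi(f)\Phi(g)$; see \cite[Section~2.4]{LLZ}. Directly from the definition,
\begin{equation}\label{basic}
\|\Phi(f)(z)\|\approx|f(z)|+|f(\bar z)|,\qquad
\tr\Phi(f)(x)=2\re f(x),\qquad \det\Phi(f)(x)=|f(x)|^2
\end{equation}
for $z\in\C$ and $x\in\R$.

For an entire function $g:\C\to\C^2$ and $\nu\in\{0,1\}$, set
\[
\tilde g(z)=g(z)\e^{-\alpha|z|^2/2},\qquad \hat g(z)=(1+|z|)^{-\nu}\tilde g(z).
\]
Let $Y^q_\nu$ be the space of those $g$ with $\hat g\in L^q(\C)$, and let $F^p=Y^p_0$. Sending $f$ to the first column of $\Phi(f)$ identifies $F^p_\alpha(\HH)$ with $F^p$. This map is linear for right multiplication by $\C$, and it is unitary for $p=2$. With $U=\Phi(u)$ and $\Psi=\Phi(\psi)$, it turns $W_{(u,\psi)}$ into
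\begin{equation}\label{T}
T\Big(\sum z^nv_n\Big)=U\sum\Psi^nv_n,\qquad v_n\in\C^2 .
\end{equation}
Passing to complex scalars only doubles the multiplicity of each singular value. For $p=q=2$ it leaves the essential norm unchanged, since a complex-linear compact operator $K$ can be averaged with $f\mapsto-K(fJ)J$.

\subsection{Standard estimates}

Let $k_w(z)=\e^{\alpha z\bar w-\alpha|w|^2/2}$, so that $|k_w(z)|\e^{-\alpha|z|^2/2}=\e^{-\alpha|z-w|^2/2}$. For fixed $\rho>0$ and $q<\infty$, the submean estimate \cite[Lemma~2.32]{Zhu} gives
\begin{equation}\label{submean}
|\hat g(z)|^q\lesssim\int_{|\zeta-z|<\rho}|\hat g|^q .
\end{equation}
Hence $\|\hat g\|_\infty\lesssim\|\hat g\|_q$, and $F^p\subset F^q$ continuously for $p\le q$. Applying \eqref{submean} on $|z|=R+1$ and then the maximum principle, we obtain
\begin{equation}\label{exterior}
\|\hat g\|_{L^q(\C)}\le C_R\|\hat g\|_{L^q(|z|\ge R)} .
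\end{equation}
If $(z_n)$ is separated and $\beta>0$, then
\begin{equation}\label{discrete}
\|(\hat g(z_n))\|_{\ell^q}\lesssim\|\hat g\|_q,\qquad
\Big\|\sum_n|x_n|\e^{-\beta|z-z_n|^2}\Big\|_{L^q}\lesssim\|(x_n)\|_{\ell^q},
\end{equation}
with constants that also depend on $\beta$ and the separation. The first bound follows from \eqref{submean}. The second is immediate for $q\le1$ and $q=\infty$, and follows by interpolation otherwise.

\section{Slice Regular Composition Operators}\label{S3}

In the first four subsections, $u\not\equiv0$, $\nu\in\{0,1\}$, and $T:F^p\to Y^q_\nu$ is given by \eqref{T}. The operator $C^\bullet_\psi$ is the case $u=1$, $\nu=0$. The general case is used in Section~\ref{S4}.

\subsection{The two-branch representation}

Put $\tau=\tr\Psi$ and $\Delta=\tau^2-4\det\Psi$. By \eqref{basic},
\begin{equation}\label{real}
\tau(x)=2\re\psi(x),\qquad\Delta(x)=-4|\im\psi(x)|^2,\qquad x\in\R .
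\end{equation}
At a point where $\Delta\ne0$, let $\lambda_\pm$ be the eigenvalues of $\Psi$, and set
\[
E_\pm=\frac{\Psi-\lambda_\mp}{\lambda_\pm-\lambda_\mp},\qquad \gamma=1+|\Delta|^{-1/2}.
\]
If $\Delta\equiv0$, then $\psi$ is real on $\R$ and $\Psi$ is the scalar matrix $\tau/2$. In that case let $\lambda_\pm=\tau/2$ and $\gamma=1$, and let $E_\pm$ be the two coordinate projections. Call $z$ \emph{regular} if $\Delta(z)\ne0$ or $\Delta\equiv0$. At regular points,
\begin{equation}\label{two}
Tf(z)=\sum_\pm U(z)E_\pm(z)f(\lambda_\pm(z)).
\end{equation}
Define
\[
m_\pm(z)=\frac{\|U(z)E_\pm(z)\|}{(1+|z|)^\nu}\exp\Big\{\frac\alpha2\big(|\lambda_\pm(z)|^2-|z|^2\big)\Big\},\qquad m=\max(m_+,m_-).
\]
Then
\begin{equation}\label{pointwise}
|\widehat{Tf}(z)|\le m(z)\sum_\pm|\tilde f(\lambda_\pm(z))| .
\end{equation}

\begin{lemma}\label{L1}
Let $z$ be regular.
\begin{enumerate}[(i)]
\item $\|UE_+\|\,\|UE_-\|\ge|\det U|$ at $z$.
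\item For each sign $\sigma$ there is an entire function $f_{z,\sigma}$ such that
\[
|\widehat{Tf_{z,\sigma}}(z)|=m_\sigma(z),\qquad
|\tilde f_{z,\sigma}(\zeta)|\lesssim\gamma(z)\e^{-\alpha|\zeta-\lambda_\sigma(z)|^2/4}.
\]
In particular, $m(z)\lesssim\gamma(z)\|T\|$ if $T$ is bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
The matrices $UE_\pm$ have rank at most one, so $UE_\pm=x_\pm y_\pm^{\mathsf T}$ with column vectors $x_\pm,y_\pm$. Adding them gives $U=[x_+,x_-][y_+,y_-]^{\mathsf T}$. Hadamard's inequality now gives (i).

For (ii), choose a unit vector $v$ with $|UE_\sigma v|=\|UE_\sigma\|$ at $z$, and put
\[
f_{z,\sigma}(\zeta)=\frac{\zeta-\lambda_{-\sigma}(z)}{\lambda_\sigma(z)-\lambda_{-\sigma}(z)}\,k_{\lambda_\sigma(z)}(\zeta)\,v .
\]
The fraction has modulus at most $1+|\zeta-\lambda_\sigma(z)|\,|\Delta(z)|^{-1/2}$, and it removes the other term of \eqref{two}. If $\Delta\equiv0$, omit the fraction and take $v$ in the range of $E_\sigma$.
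\end{proof}

\subsection{Rigidity of the eigenvalue branches}

\begin{proposition}\label{Pmodel}
If $T$ is bounded, then $\psi$ has an affine model.
\end{proposition}

\begin{proof}
Let $H=\Delta\det U$, or $H=\det U$ if $\Delta\equiv0$. By \eqref{basic}, $H\not\equiv0$. Since $|\lambda_+|^2+|\lambda_-|^2=(|\tau|^2+|\Delta|)/2$, Lemma~\ref{L1} gives
\[
|H|\exp\Big\{\frac\alpha4\big(|\tau|^2+|\Delta|\big)\Big\}\lesssim\|T\|^2(1+|\Delta|)(1+|z|)^{2\nu}\e^{\alpha|z|^2}.
\]
This holds at regular points, and hence everywhere by continuity. Therefore, for some constant $C$,
\[
\log|H|+\frac\alpha4|\tau|^2+\frac\alpha8|\Delta|\le C(1+|z|^2).
\]
The means of $\log|H|$ over the circles $|z|=\rho\ge1$ are bounded below. So the means of $|\tau|^2$ and $|\Delta|$ are $O(\rho^2)$, and $\tau,\Delta$ are polynomials of degrees at most $1$ and $2$.

By \eqref{real}, $\tau/2$ is real and $-\Delta/4$ is nonnegative on $\R$. Thus $\tau/2=az+b$ and $-\Delta/4=(cz+d)^2+h^2$ with real coefficients, where we can take $h=0$ if $c=0$. Then \eqref{normal} is a model.
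\end{proof}

Suppose now that $\psi$ has a model with $A\neq0$. Put $\ell_+(z)=Az+B_0$ and $\ell_-(z)=\bar Az+\bar B_0$. The eigenvalues of $\Psi$ are $az+b\pm i\sqrt{(cz+d)^2+h^2}$. If $c=0$, they are $\lambda_\pm=\ell_\pm$. If $c\ne0$, they are single-valued near infinity and can be labeled so that
\begin{equation}\label{branch}
\lambda_\pm(z)=\ell_\pm(z)\pm\frac{ih^2}{2cz}+O(z^{-2}).
\end{equation}
In both cases $\lambda_\pm-\ell_\pm$ is a holomorphic function of $1/z$ vanishing at infinity. We can therefore fix $R\ge1$, depending only on the model, such that on $\Omega=\{|z|\ge R\}$
\begin{equation}\label{geom}
|\lambda_\pm(z)-\lambda_\pm(z')|\approx|z-z'|,\qquad
|\lambda_\pm|^2=|\ell_\pm|^2+O(1),\qquad \gamma\approx1,
\end{equation}
and $|\Delta(z)|^{1/2}\approx1+|cz|$ unless $\Delta\equiv0$. The function $m$ is continuous on $\Omega$.

\subsection{A pointwise criterion}

\begin{proposition}\label{Pcrit}
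Let $\psi$ have an affine model with $A\ne0$.
\begin{enumerate}[(i)]
\item $T$ is bounded if and only if $m\in L^r(\Omega)$, and $\|T\|\approx\|m\|_{L^r(\Omega)}$. In this case $m$ is bounded on $\Omega$ and $|A|\le1$.
\item A bounded $T$ is compact if $q<p$. If $p\le q$, it satisfies $\|T\|_e\approx\limsup_{z\to\infty}m(z)$.
\item For $p=q=2$ and $0<t<\infty$, we have $T\in S_t$ if and only if $m\in L^t(\Omega)$, and $\|T\|_{S_t}\approx\|m\|_{L^t(\Omega)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $T$ is bounded, then $m$ is bounded on $\Omega$ by Lemma~\ref{L1}(ii) and \eqref{geom}. Lemma~\ref{L1}(i) then gives
\[
|\det U(z)|\le C(1+|z|)^{2}\e^{-\alpha(|A|^2-1)|z|^2+C|z|},\qquad z\in\Omega .
\]
As $\det U\not\equiv0$, Liouville's theorem forces $|A|\le1$.

\smallskip\noindent\emph{Upper estimates.}
We have $1/q=1/r+1/\max(p,q)$. Apply H\"older's inequality to \eqref{pointwise}, and change variables by the bi-Lipschitz maps $\lambda_\pm$. For every $\rho\ge R$ this gives
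\begin{equation}\label{tail}
\|\widehat{Tf}\|_{L^q(|z|\ge\rho)}\lesssim\|m\|_{L^r(|z|\ge\rho)}\|f\|_{\max(p,q)}\lesssim\|m\|_{L^r(|z|\ge\rho)}\|f\|_p .
\end{equation}
By \eqref{exterior}, $\|T\|\lesssim\|m\|_{L^r(\Omega)}$.

For $0<s<1$, the dilation $L_sf(z)=f(sz)$ is $\HH$-linear and contractive on $F^p$. It is compact by Montel's theorem and the bound $|\widetilde{L_sf}(z)|\lesssim\|f\|_p\e^{-\alpha(1-s^2)|z|^2/2}$. As $s\to1$, we have $f-L_sf\to0$ locally uniformly, uniformly for $\|f\|_p\le1$. Use \eqref{pointwise} on $R\le|z|\le\rho$ and \eqref{tail} on $|z|\ge\rho$ to get
\[
\limsup_{s\to1}\|T-TL_s\|\lesssim\|m\|_{L^r(|z|\ge\rho)} .
\]
Letting $\rho\to\infty$ proves the compactness assertion and the upper bound in (ii).

Now let $p=q=2$ and $m\in L^t(\Omega)$. Then $T:F^\infty\to Y^t_\nu$ is bounded, so $m$ is bounded, and hence so is $T:F^2\to Y_\nu^2$. Give $Y^2_\nu$ the equivalent Hilbert norm $\|\hat g\|_{L^2(\Omega)}$.

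For a function $\phi$ on $\Omega$, define $X_\pm^\phi:F^2\to L^2(\Omega;\C^2)$ by $X^\phi_\pm f=\phi\cdot(\tilde f\circ\lambda_\pm)$. We have $\|X^\phi_\pm\|\lesssim\|\phi\|_\infty$. Also $\|X_\pm^\phi\|_{S_2}\lesssim\|\phi\|_2$, because $\sum_n|\tilde f_n|^2$ is constant for an orthonormal basis $(f_n)$ of $F^2$. Interpolation gives $\|X^m_\pm\|_{S_t}\lesssim\|m\|_t$ for $t\ge2$. By \eqref{pointwise}, $T^*T\le2\sum_\pm(X^m_\pm)^*X^m_\pm$, so the same bound holds for $T$.

For $t<2$, let $K_{z,j}\in Y^2_\nu$ represent the $j$th coordinate of $\hat g(z)$. Then $\|K_{z,j}\|\lesssim1$, and $\|T^*K_{z,j}\|\lesssim m(z)$ by \eqref{pointwise}. By the trace formula and Jensen's inequality,
\[
\tr(TT^*)^{t/2}=\sum_{j=1}^2\int_\Omega\big\langle(TT^*)^{t/2}K_{z,j},K_{z,j}\big\rangle
\le\sum_{j=1}^2\int_\Omega\|T^*K_{z,j}\|^t\|K_{z,j}\|^{2-t}\lesssim\int_\Omega m^t .
\]

\smallskip\noindent\emph{Lower estimates.}
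Assume that $T$ is bounded, and let $\Lambda\ge1$. Call a sequence $(z_n)$ in $\Omega$ \emph{sparse} if
\[
|\lambda_\sigma(z_n)-\lambda_{\sigma'}(z_k)|\ge\Lambda\qquad\text{for all $n\ne k$ and all signs $\sigma,\sigma'$}.
\]
Take such a sequence, and discard the points where $m=0$. Choose $\sigma_n$ with $m_{\sigma_n}(z_n)=m(z_n)$, and set
\[
f_n=f_{z_n,\sigma_n},\qquad w_n=\lambda_{\sigma_n}(z_n),\qquad y_n=\widehat{Tf_n}(z_n)/m(z_n).
\]
The $y_n$ are unit vectors. By Lemma~\ref{L1}(ii) and \eqref{discrete}, the operators
\[
\mathcal S:\ell^p\to F^p,\quad \mathcal Sx=\sum x_nf_n,\qquad\quad
\mathcal R:Y^q_\nu\to\ell^q,\quad \mathcal Rg=\big(\langle\hat g(z_n),y_n\rangle\big)
\]
are bounded, uniformly in the sequence. Put $\mathcal D=\operatorname{diag}(m(z_n))$. By \eqref{pointwise}, $\mathcal RT\mathcal S=\mathcal D(1+\mathcal E)$, where
\[
\mathcal E_{nn}=0,\qquad |\mathcal E_{nk}|\lesssim\sum_\pm\e^{-\alpha|\lambda_\pm(z_n)-w_k|^2/4}\quad(n\neq k).
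\]
This also holds for $p=\infty$, since $\sum x_nf_n$ converges locally uniformly.

Sparseness implies that the row and column sums of $|\mathcal E_{nk}|^{\min(p,1)}$ tend to $0$ uniformly as $\Lambda\to\infty$. Fix $\Lambda$, depending only on $\alpha$, $p$ and the model, so that $\|\mathcal E\|_{\ell^p\to\ell^p}\le1/2$. Then
\[
\mathcal D=\mathcal RT\mathcal S(1+\mathcal E)^{-1}.
\]
It follows that $\|(m(z_n))\|_{\ell^r}\lesssim\|T\|$, and that $\|(m(z_n))\|_{\ell^t}\lesssim\|T\|_{S_t}$ when $p=q=2$.

It also follows that $\limsup m(z_n)\lesssim\|T\|_e$. Indeed, let $K:\ell^p\to\ell^q$ be compact, and let $(\epsilon_n)$ be the coordinate vectors. Pass to a subsequence along which $m(z_n)$ tends to its upper limit and $K\epsilon_n$ converges, and apply $\mathcal D-K$ to the differences $\epsilon_n-\epsilon_k$.

Finally, in each closed unit square $Q$ of the integer grid that meets $\Omega$, choose a point $z_Q$ where $m$ attains its maximum over $Q\cap\Omega$. By \eqref{geom}, the preimage under $\lambda_\pm$ of a disk of radius $\Lambda$ has diameter $O(\Lambda)$. So each $z_Q$ violates the sparseness condition with only boundedly many others. A greedy coloring splits $(z_Q)$ into boundedly many sparse sequences. Adding the estimates for these sequences proves all three lower bounds.
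\end{proof}

\subsection{Slopes of modulus zero and one}

\begin{proposition}\label{Pzero}
If $\psi$ has an affine model with $A=0$, then $T$ is bounded if and only if the columns of $U$ and $U\Psi$ belong to $Y^q_\nu$. In this case $T$ has finite rank.
\end{proposition}

\begin{proof}
Here $\Psi^2-2b\Psi+|B|^2=0$. Let $v_0+\zeta v_1$ be the remainder of $f(\zeta)$ on division by $\zeta^2-2b\zeta+|B|^2$. Then $Tf=Uv_0+U\Psi v_1$. The map $f\mapsto(v_0,v_1)$ is continuous from $F^p$ onto $\C^4$.
\end{proof}

Now let $|A|=1$, and put $\mu_+=A\bar B_0$ and $\mu_-=\bar AB_0$. Define $\chi\in\SR$ by
\begin{equation}\label{chi}
\chi=\begin{cases}
s_0\xi+s_1\psi,&\text{if } c\ne0,\text{ where } \mu_+=s_0+s_1A\text{ with } s_0,s_1\in\R,\\
a\xi\star(a\xi+2b-\psi),&\text{if } c=0.
\end{cases}
\end{equation}

\begin{proposition}\label{Pone}
Let $|A|=1$ and $v=u\star\exp_\star(\alpha\chi)$. Then $m$ is bounded on $\Omega$ if and only if $\psi$ is affine and $v$ is a polynomial of degree at most $\nu$. In this case $m(z)\approx|z|^{\deg v-\nu}$ for large $|z|$, with constants that also depend on $v$.
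\end{proposition}

\begin{proof}
By \eqref{geom}, $|\lambda_\pm|^2-|z|^2=2\re(\mu_\pm z)+O(1)$ on $\Omega$. The matrix $\Phi(\chi)$ acts on the range of $E_\pm$ as a scalar. This scalar is $s_0z+s_1\lambda_\pm$ if $c\ne0$, and $az(b\mp id)$ if $c=0$. In both cases it equals $\mu_\pm z+O(1)$. Hence
\begin{equation}\label{twist}
\Phi(v)E_\pm=\e^{\alpha\mu_\pm z+O(1)}\,UE_\pm,\qquad
m_\pm\approx(1+|z|)^{-\nu}\|\Phi(v)E_\pm\| .
\end{equation}
Suppose that $m$ is bounded. Then
\[
\Phi(v)=\sum_\pm\Phi(v)E_\pm=O(|z|^\nu),\qquad
\Phi(v)\Psi=\sum_\pm\lambda_\pm\Phi(v)E_\pm=O(|z|^{\nu+1}).
\]
Both functions are entire, so both are polynomials, and $\deg v\le\nu$. Since $\det\Phi(v)\not\equiv0$, the entire function $\Psi$ is rational, hence a polynomial. The identity $|\psi(x)|=|xA+B|$ on $\R$ shows that $\psi$ has degree one.

Conversely, let $\psi$ be affine. Then $\|\Psi-\tau/2\|\lesssim1+|cz|$, so the projections $E_\pm$ are bounded on $\Omega$. Thus $m\approx(1+|z|)^{-\nu}\|\Phi(v)\|$ by \eqref{twist}, and the remaining assertions follow.
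\end{proof}

\subsection{Proofs of the main theorems}

In this subsection $u=1$ and $\nu=0$.

\begin{proof}[Proof of Theorem~\ref{T1} and Theorem~\ref{T2}\textup{(i)}]
By Propositions~\ref{Pmodel} and \ref{Pcrit}, boundedness requires an affine model with $|A|\le1$. The case $A=0$ is Proposition~\ref{Pzero}.

Let $|A|=1$. By Propositions~\ref{Pcrit} and \ref{Pone}, $T$ is bounded if and only if $r=\infty$, $\psi$ is affine and $\exp_\star(\alpha\chi)$ is constant. It is then not compact. If $\exp_\star(\alpha\chi)$ is constant, the eigenvalue $\e^{\alpha\mu_+z+O(1)}$ of its matrix is bounded on $\Omega$. So $\mu_+=0$, that is, $B_0=0$. Conversely, $B_0=0$ gives $\chi=0$ in both cases of \eqref{chi}. This proves the assertions about (iii).

Let $0<|A|<1$. Then $(1+|z|)\omega(z)$ has Gaussian decay. If $\Delta\equiv0$, then $\psi=\xi A+B$ is determined by the model, both $m$ and $|\psi|\omega$ have Gaussian decay, and Proposition~\ref{Pcrit} gives all the claims.

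Otherwise put $\Psi^\circ=\Psi-\tau/2$, so that $E_\pm=\frac12\pm\Psi^\circ/(\lambda_+-\lambda_-)$. We have $\|E_\pm\|\ge1$. Also $\|\Psi^\circ\|\ge|\Delta|^{1/2}/2$, which is its spectral radius. Hence $\|E_\pm\|\approx\|\Psi^\circ\|\,|\Delta|^{-1/2}$. By \eqref{geom}, $m\approx\|\Psi^\circ\|\omega$ on $\Omega$, and therefore
\begin{equation}\label{compare}
\omega\lesssim m\lesssim\|\Psi\|\omega\lesssim m+(1+|z|)\omega\qquad\text{on }\Omega .
\end{equation}

Let $0<t\le\infty$. The first inequality gives $\|(1+|z|)\omega\|_{L^t(\Omega)}\lesssim1\lesssim\|m\|_{L^t(\Omega)}$. Since $\psi=C^\bullet_\psi\xi$, Proposition~\ref{Pcrit} for the exponents $(\infty,t)$ gives $\|\Psi(z)\|\lesssim\|m\|_{L^t(\Omega)}$ for $|z|\le R$. Using \eqref{compare}, \eqref{basic} and $\omega(\bar z)=\omega(z)$, we conclude that
\[
\|m\|_{L^t(\Omega)}\approx\|\psi\omega\|_{L^t(\C)},\qquad
\limsup_{z\to\infty}m\approx\limsup_{z\to\infty}|\psi|\omega .
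\]
Proposition~\ref{Pcrit} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}\textup{(ii)}]
The norm of $F^2_\alpha(\HH)$ does not depend on the slice. So we may choose $I,J$ with $\psi=\xi A+hJ$, $A=a+cI$ and $c\ne0$. Then
\[
\Psi=\begin{pmatrix}Az&h\\-h&\bar Az\end{pmatrix}.
\]
As $z\to\infty$, the matrices $E_+$ and $E_-$ tend to the first and second coordinate projections, and $|\lambda_\pm'|\to1$. By \eqref{branch},
\[
|\lambda_+|^2-|z|^2=\frac{h^2}c\re\Big(i\bar A\,\frac{\bar z}z\Big)+o(1),\qquad
|\lambda_-|^2-|z|^2=-\frac{h^2}c\re\Big(iA\,\frac{\bar z}z\Big)+o(1).
\]
Put $\kappa=\exp(\alpha h^2/(2|c|))$. If $f$ has coordinates $f_1,f_2$, then \eqref{two} gives
\[
|\widetilde{Tf}(z)|\le\kappa\big(|\tilde f_1(\lambda_+)|^2+|\tilde f_2(\lambda_-)|^2\big)^{1/2}+o(1)\sum_\pm|\tilde f(\lambda_\pm)| .
\]
Changing variables, we get $\|\widetilde{Tf}\|_{L^2(|z|\ge\rho)}\le(\kappa+o(1))\|f\|_2$ as $\rho\to\infty$. The map sending $f$ to the restriction of $\widetilde{Tf}$ to $|z|<\rho$ is compact. Hence $\|T\|_e\le\kappa$.

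For the converse, let $z\to\infty$ along a ray on which $|\lambda_+|^2-|z|^2\to h^2/|c|$. The functions $f^z=(k_{\lambda_+(z)},0)^{\mathsf T}$ tend weakly to $0$ and have norm $\|k_0\|_2$. Since $|\lambda_+-\lambda_-|\to\infty$, formula \eqref{two} gives $|\widetilde{Tf^z}(z)|\to\kappa$. The reproducing formula gives $\|g\|_2\ge|\tilde g(z)|\,\|k_0\|_2$ for every $g\in F^2$. Hence $\|T\|_e\ge\kappa$.
\end{proof}

\subsection{The growth condition cannot be simplified}

Let $(A,B)$ be as in Theorem~\ref{T3}. Put $\beta=\alpha(1-|A|^2)/2$ and $\Gamma(z)=\e^{-\beta|z|^2/2}$. On the half-plane $\C_+=\{y\ge0\}$, the maximum in the definition of $\omega$ equals
\[
|A|^2|z|^2+2x\re(A\bar B_0)+2y|\im(A\bar B_0)|+|B_0|^2 .
\]
So there are $C_0>0$ and $z_0\in\C$ such that
\begin{equation}\label{gauss}
\omega(z)=\frac{C_0\,\e^{-\beta|z-z_0|^2}}{1+|cz|},\qquad z\in\C_+ .
\end{equation}
By an \emph{exponential polynomial} we mean a finite sum $\sum_\eta\e^{-i\eta z}M_\eta(z)$, with real frequencies $\eta$ and polynomial matrices $M_\eta$.

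\begin{lemma}\label{Lpeak}
Let $M\not\equiv0$ be an exponential polynomial with largest frequency $\eta$. Put
\[
P_N(z)=\|\e^{-iNz}M(z)\|\,\omega(z),\qquad w_N=z_0+\frac{i(N+\eta)}{2\beta}.
\]
Then $P_N(w_N)\to\infty$ as $N\to\infty$. For large $N$, we have $P_N(z)\le2P_N(w_N)\Gamma(z-w_N)$ on $\C_+$.
\end{lemma}

\begin{proof}
Completing the square in \eqref{gauss} gives $P_N(z)=C_N\phi(z)\e^{-\beta|z-w_N|^2}$ on $\C_+$, where
\[
\phi(z)=\frac{\|M(z)\|\e^{-\eta y}}{1+|cz|},\qquad \log C_N=\frac{N^2}{4\beta}+O(N).
\]
On the disk $|z-w_N|\le\sqrt N$, the term of frequency $\eta$ dominates. So $\phi(z)\sim C'N^k$ uniformly on this disk, for some $C'>0$ and $k\in\mathbb Z$. This proves the first claim, and the second on the disk.

The function $\phi$ has polynomial growth on $\C_+$. Outside the disk, $\phi(z)/\phi(w_N)$ is therefore bounded by a fixed power of $|z-w_N|$. For large $N$ this power is at most $\e^{\beta|z-w_N|^2/2}$.
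\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
\emph{One step.} Let $\Psi$ be an exponential polynomial in the range of $\Phi$, with model $(A,B)$, and let $\delta>0$. For $0<\varepsilon\le1/2$ put $\varepsilon'=\sqrt{1-\varepsilon^2}$ and
\[
Z=\begin{pmatrix}\varepsilon'&\varepsilon\e^{-iNz}\\-\varepsilon\e^{iNz}&\varepsilon'\end{pmatrix},\qquad
\Psi_*=Z\Psi Z^{-1},\qquad \mathsf n=\begin{pmatrix}0&1\\0&0\end{pmatrix}.
\]
(These $Z$ are the elementary factors of the $SU(2)$ nonlinear Fourier transform; see \cite{AMT}.) We have $\det Z=1$, and $Z^{\pm1}$ lie in the range of $\Phi$. So $\Psi_*$ is again an exponential polynomial in that range, with the same model. Since $|\e^{iNz}|\le1$ on $\C_+$, expanding the product gives there
\[
\Psi_*-\Psi=\varepsilon\varepsilon'\e^{-iNz}(\mathsf n\Psi-\Psi\mathsf n)-\varepsilon^2\e^{-2iNz}\,\mathsf n\Psi\mathsf n+O(\varepsilon\|\Psi\|),
\]
with an absolute constant in the last term. Here $\mathsf n\Psi-\Psi\mathsf n\not\equiv0$. Otherwise $\Delta\equiv0$, and $A,B$ would both be real.

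Apply Lemma~\ref{Lpeak} to the first two terms, omitting the second if it vanishes identically. We obtain peak points $w^{(1)}=iN/(2\beta)+O(1)$ and $w^{(2)}=iN/\beta+O(1)$, with heights $\varepsilon\varepsilon'H_1(N)$ and $\varepsilon^2H_2(N)$, where $H_1(N)\to\infty$. For large $N$, choose $\varepsilon$ so that the larger height equals $\delta$. Then $\varepsilon\to0$ as $N\to\infty$. Since $\Psi$ has exponential type, $\|\Psi\|\omega\le C_\Psi\Gamma$. Consequently, as $N\to\infty$,
\begin{equation}\label{step}
\|\Psi_*-\Psi\|\,\omega\le2\delta\sum_{j=1}^2\Gamma(z-w^{(j)})+o(1)\Gamma(z)\qquad\text{on }\C_+ .
\end{equation}
In particular, $\Psi_*-\Psi\to0$ at each fixed point. At a peak point $w$ of height $\delta$, the other terms and $\|\Psi(w)\|\omega(w)$ tend to $0$. So $\|\Psi_*(w)\|\omega(w)\ge\delta-o(1)$.

\smallskip\noindent\emph{Iteration.} Start from $\Psi_0=\Phi(\xi A+B)$. Obtain $\Psi_n$ from $\Psi_{n-1}$ by the step above with $\delta=\delta_n$. Denote the new peak points by $w_n^{(j)}$, and let $\zeta_n$ be one of height $\delta_n$. Take $N$ so large that:
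\begin{enumerate}[(a)]
\item the factor $o(1)$ in \eqref{step} is at most $2^{-n}$;
\item all peak points chosen so far are at distance at least $1$ from each other and from $\R$;
\item $\|\Psi_n(\zeta_n)\|\omega(\zeta_n)\ge\delta_n/2$;
\item $\|\Psi_n(\zeta_k)-\Psi_{n-1}(\zeta_k)\|\omega(\zeta_k)\le2^{-n-2}\delta_k$ for $1\le k<n$.
\end{enumerate}
By \eqref{step}, (a) and (b), the sequence $\Psi_n$ converges locally uniformly on $\C_+$. By \eqref{basic}, it does so on $\C$. The limit is $\Psi=\Phi(\psi)$ for some $\psi$ with model $(A,B)$, and
\[
\|\Psi\|\,\omega\lesssim\Gamma(z)+\sum_{n,j}\delta_n\Gamma(z-w_n^{(j)})\quad\text{on }\C_+,\qquad
\|\Psi(\zeta_n)\|\,\omega(\zeta_n)\ge\delta_n/4 .
\]

Apply \eqref{discrete} to the upper bound. For the lower bound, apply the submean estimate for the weight \eqref{gauss} on the disjoint disks $|z-\zeta_n|<1/2$. For each $0<t\le\infty$, we find that $|\psi|\omega\in L^t(\C)$ if and only if $(\delta_n)\in\ell^t$. The same two bounds show that $|\psi|\omega\to0$ if and only if $\delta_n\to0$.

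The operator $\operatorname{diag}(\delta_n):\ell^p\to\ell^q$ is bounded exactly when $(\delta_n)\in\ell^r$. It is then compact exactly when $q<p$ or $\delta_n\to0$. Theorems~\ref{T1} and \ref{T2} finish the proof.
\end{proof}

\begin{example}\upshape
(a) The symbol $\xi I+J$ of \cite[Example~3.3]{LLZ} falls under Theorem~\ref{T1}(iii). Its operator is bounded exactly for $p\le q$, and has essential norm $\e^{\alpha/2}$ on $F^2_\alpha(\HH)$.

(b) The symbols $\frac12z+I\cos(z^k)+\sin(z^k)J$ have the model $(\frac12,I)$. The cases $k=1,3$ are treated in \cite[Example~3.9]{LLZ}. For $k=2$, up to a term with Gaussian decay, $|\psi|\omega$ is comparable to
\[
\exp\Big\{2|xy|+\frac\alpha2|y|-\frac{3\alpha}8|z|^2\Big\}.
\]
So for all $p,q$ the operator is compact if $\alpha>8/3$, and unbounded if $\alpha\le8/3$.
\end{example}

\section{Applications to Weighted Composition and Volterra-Type Operators}\label{S4}

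\subsection{Weighted composition operators}

Suppose that $\psi$ has a model with $A\ne0$. For $z\in\Omega$, put
\[
M_{u,\psi}(z)=\max_\pm\|\Phi(u)(z)E_\pm(z)\|\exp\Big\{\frac\alpha2\big(|\ell_\pm(z)|^2-|z|^2\big)\Big\}.
\]
When $|A|=1$, let $\chi$ be as in \eqref{chi}.

\begin{theorem}\label{TW}
Let $u\not\equiv0$ and $0<p,q\le\infty$. Then $W_{(u,\psi)}:F^p_\alpha(\HH)\to F^q_\alpha(\HH)$ is bounded if and only if $\psi$ has an affine model and one of the following holds:
\begin{enumerate}[(i)]
\item $A=0$, and $u$ and $u\star\psi$ belong to $F^q_\alpha(\HH)$;
\item $0<|A|<1$ and $M_{u,\psi}\in L^r(\Omega)$;
\item $|A|=1$, $p\le q$, $\psi$ is affine, and $u=u_0\star\exp_\star(-\alpha\chi)$ for a constant $u_0\in\HH\setminus\{0\}$.
\end{enumerate}
In case \textup{(i)} the operator has finite rank, and in case \textup{(iii)} it is not compact. In case \textup{(ii)} it is compact if and only if $q<p$ or $M_{u,\psi}\to0$ at infinity. For $p=q=2$ it then lies in $S_t$ if and only if $M_{u,\psi}\in L^t(\Omega)$.
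\end{theorem}

\begin{proof}
Take $\nu=0$. Then $m\approx M_{u,\psi}$ by \eqref{geom}. Apply Propositions~\ref{Pmodel}, \ref{Pcrit}, \ref{Pzero} and \ref{Pone}.
\end{proof}

\subsection{Products of Volterra-type integral and composition operators}

\begin{theorem}\label{TV}
Let $g\in\SR$ be nonconstant and $0<p,q\le\infty$. Then $V_{(g,\psi)}:F^p_\alpha(\HH)\to F^q_\alpha(\HH)$ is bounded if and only if $\psi$ has an affine model and one of the following holds:
\begin{enumerate}[(i)]
\item $A=0$, and the primitives of $g'$ and $g'\star\psi$ belong to $F^q_\alpha(\HH)$;
\item $0<|A|<1$ and $M_{g',\psi}/(1+|z|)\in L^r(\Omega)$;
\item $|A|=1$, $\psi$ is affine, and $g'=v\star\exp_\star(-\alpha\chi)$ for a polynomial $v$, where either $\deg v=1$ and $p\le q$, or $\deg v=0$ and $1/q-1/p<1/2$.
\end{enumerate}
In case \textup{(i)} the operator has finite rank. In case \textup{(ii)}, compactness and membership in $S_t$ are described as in Theorem~\ref{TW}, with $M_{g',\psi}/(1+|z|)$ in place of $M_{u,\psi}$. In case \textup{(iii)} the operator is compact if and only if $\deg v=0$. For $p=q=2$ it then lies in $S_t$ if and only if $t>2$.
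\end{theorem}

\begin{proof}
Every entire function $f$ satisfies the Littlewood--Paley equivalence
\[
\|f\|_q\approx|f(0)|+\big\|(1+|z|)^{-1}f'(z)\e^{-\alpha|z|^2/2}\big\|_{L^q}.
\]
For $q<\infty$ this is \cite[Proposition~1]{Con}. For $q=\infty$ it follows from Cauchy's estimate on disks of radius $1/(1+|z|)$ and from integration along rays.

Thus differentiation is an isomorphism from the complemented subspace $\{f\in F^q:f(0)=0\}$ onto $Y^q_1$. It turns $V_{(g,\psi)}$ into the operator $T$ with $u=g'$ and $\nu=1$. Apply the same four propositions, noting that $|z|^{-1}\in L^t(\Omega)$ exactly when $t>2$.
\end{proof}

\end{document}
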